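# Recognizing RAC graphs with one or two bends per edge is NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a right-angle-crossing (RAC) drawing, edges are polylines that cross only at right angles. Deciding whether a graph has a straight-line RAC drawing is NP-hard, and every graph has a RAC drawing with three bends per edge. The two remaining cases, one and two bends per edge, have been open. We prove that both are NP-hard, also for simple drawings and for axis-parallel drawings.

## 1. Introduction

A *$b$-bend RAC drawing* maps vertices to distinct points and edges to simple polygonal arcs with at most $b$ bends. No edge passes through a vertex. A common point of two edges is either a common endpoint or a *crossing*: it is interior to a segment of each edge, and these segments are perpendicular. The drawing is *simple* if any two edges share at most one point. It is *axis-parallel* if every crossed segment is horizontal or vertical.

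### Previous results

Didimo, Eades and Liotta [9] introduced RAC drawings and showed that every graph has one with $b=3$. For $b=0$, recognition is NP-hard (Argyriou, Bekos and Symvonis [4]) and in fact $\exists\mathbb R$-complete (Schaefer [14]). The axis-parallel version is also NP-hard for $b=0$ [3].

For $b\in\{1,2\}$, drawable graphs have linearly many edges (see [1, 15]). All 1-planar graphs [10] and all graphs of maximum degree 4 [2] are drawable with one bend. All graphs of maximum degree 8 are drawable with two bends [3]. Brand, Ganian, Röder and Schager [6] gave an $m^{O(m^2)}$-time algorithm for graphs with $m$ edges, as well as fixed-parameter algorithms.

The complexity of recognition for $b\in\{1,2\}$ is Problem 6 in the survey of Didimo, Liotta and Montecchiani [11] (Problem 5 in its arXiv version). It is raised again in [1, 14, 15]. To our knowledge, no hardness result was known for either value of $b$.

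### New results

A graph is *biplanar* if its edges can be partitioned into two planar graphs. Mansfield [13] proved that recognizing biplanar graphs is NP-complete.

**Theorem 1.** Fix $b\in\{1,2\}$. From a graph $H$ one can compute in polynomial time a simple graph $G$ such that:

1. if $G$ has any $b$-bend RAC drawing, then $H$ is biplanar;
2. if $H$ is biplanar, then $G$ has a simple axis-parallel $b$-bend RAC drawing.

Hence recognizing 1-bend RAC graphs and recognizing 2-bend RAC graphs are both NP-hard. This remains true if drawings must be simple, axis-parallel, or both.

The proof has the following by-product.

**Theorem 2.** For $b\in\{1,2\}$, the graph $K_{k,n}$ has a $b$-bend RAC drawing for every $n$ if and only if $k\le 4b$.

### Method

We start from the *thick edges* of Didimo, Liotta, Mehrabi and Montecchiani [10]. To draw a 1-planar graph, they collapse all components that run in parallel between two vertices into one thick edge. They draw the resulting skeleton and then expand each thick edge inside a polygon too thin to disturb anything else. Bends are used to make the crossings perpendicular.

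Their thick edges are never crossed. We allow thick edges to cross, which gives part 2 of Theorem 1. Part 1 rests on a converse: in *every* RAC drawing, sufficiently many parallel copies of our gadget behave like a thick edge of one of two colours, and thick edges of the same colour cannot cross.

We borrow several other ideas. Two-colouring the segments of a RAC drawing comes from [9]. Schaefer [14] uses many parallel paths to find an uncrossed one in straight-line drawings. Counting the four axis directions at a vertex appears in [3]; Lemma 3 below recovers that count for drawings with arbitrary slopes. Our skeleton layout adapts a construction of Bekos, van Dijk, Kindermann and Wolff [5].

## 2. The reduction

A *template* is a simple graph $T$ without isolated vertices, together with an independent set of vertices called *hubs*. Let $T[t]$ be the graph obtained from $t$ disjoint copies of $T$ by identifying the $t$ copies of each hub. It is simple.

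If $T$ has $m$ edges, put
$$q=m^3+m,\qquad L=36m^2q,\qquad D=L^3,\qquad t(T)=12mqD .$$
All these numbers are polynomial in $m$.

Fix $b\in\{1,2\}$. We may assume that $H$ is simple and has no isolated vertices. We build a template $T$ in which every vertex of $H$ is a hub. For each edge $uv$ of $H$ we add the following *gadget*, all of whose vertices other than $u,v$ are new.

**Wires.** There are seven pairs of hubs $P_0,\dots,P_6$, called *wires*. With new hubs $c,d$, set
$$P_1=\{u,c\},\qquad P_3=\{c,d\},\qquad P_5=\{d,v\}.$$
The wires $P_0,P_2,P_4,P_6$ are disjoint pairs formed from eight further new hubs. Wires are not edges of $T$.

**Nodes.** There are six non-hub vertices $z_1,\dots,z_6$, called *nodes*. The node $z_j$ is adjacent to the four hubs of $P_{j-1}\cup P_j$. If $b=2$, it is also adjacent to four *extra* hubs of its own. So every node has exactly $4b$ hub neighbours.

**Links.** For $j=1,\dots,5$, a *link* joins $z_j$ and $z_{j+1}$.

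- If $b=2$, the link is the edge $z_jz_{j+1}$.
- If $b=1$, the link is a path $z_jw_jz_{j+1}$. Its middle vertex $w_j$ is a new non-hub vertex, adjacent also to one extra hub $h_j$ of its own.

The output of the reduction is $G=T[t(T)]$.

## 3. Parallel copies in an arbitrary RAC drawing

In this section $T$ is any template with $m$ edges, $t=t(T)$, and a $b$-bend RAC drawing of $T[t]$ is given.

By adding break points at uncrossed points, we regard every edge as having exactly $b+1$ segments. Two segments then meet only in a common endpoint or in a crossing. A *leg* of a vertex is a segment that ends at that vertex. Since $b\ge1$, no segment is a leg of two vertices.

Call a segment *red* if its direction, taken modulo $\pi$, lies in $[0,\pi/2)$, and *blue* otherwise. We use only two consequences of perpendicularity.

- **(F1)** Crossing segments have different colours.
- **(F2)** A segment crosses at most one leg of any given vertex $v$.

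For (F2), the crossing must be the foot of the perpendicular from $v$ to the segment, so two such legs would overlap.

A segment is *heavy* if it crosses at least $D$ segments, and *light* otherwise. An *edge* is red if all its heavy segments are red, and blue if all its heavy segments are blue. Thus an edge with at most one heavy segment has a colour, and an edge with no heavy segment has both colours.

A *tripod* of colour $\chi$ in a copy of $T$ consists of a connected subgraph without hubs, together with three edges from it to three distinct hubs, where all edges involved have colour $\chi$. The connected subgraph may be a single vertex.

**Lemma 3.** One can select $m$ of the $t$ copies so that:

- **(A)** in the selected copies, all legs of hubs are light;
- **(B)** each non-hub vertex of a selected copy has at most four heavy legs;
- **(C)** two edges of the same colour from different selected copies do not cross;
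- **(D)** no selected copy contains a tripod.

*Proof.* The total number $M$ of segments satisfies $M\le 3mt=LD$. There are at most $m$ hubs.

*Step 1.* By (F2), the legs of a hub take part in at most $M$ crossings altogether. So at most $M/D\le L$ of them are heavy. Discard the at most $mL$ copies that contain a heavy leg of a hub. This gives (A).

*Step 2.* Call a vertex *bad* if it has three heavy legs of the same colour. We claim that there are at most $2L^3$ bad vertices.

For each bad vertex $v$, fix three such legs $\lambda_1(v),\lambda_2(v),\lambda_3(v)$. There are at least $D^3$ ordered triples of segments $(\sigma_1,\sigma_2,\sigma_3)$ in which $\sigma_k$ crosses $\lambda_k(v)$ for each $k$. There are only $M^3\le L^3D^3$ ordered triples in total. If the claim fails, one triple therefore serves three distinct bad vertices $v_1,v_2,v_3$.

By (F2), the segments $\sigma_1,\sigma_2,\sigma_3$ are distinct. By (F1), they all have one colour, and the nine legs $\lambda_k(v_i)$ all have the other. So the segments $\sigma_k$ do not cross each other, and neither do the nine legs. By (F2), $\lambda_k(v_i)$ does not cross $\sigma_l$ for $l\ne k$.

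Cut each $\lambda_k(v_i)$ off at its crossing with $\sigma_k$. Shorten each $\sigma_k$ to the smallest subsegment containing these three crossings. The result is a plane graph, and contracting each shortened $\sigma_k$ gives $K_{3,3}$. This contradiction proves the claim.

Discard the copies that contain a bad non-hub vertex. Among any five legs, three have the same colour, so this gives (B). So far we have discarded at most $mL+2L^3\le 3D\le t/2$ copies.

*Step 3.* Draw an arc from one remaining copy to another if a light segment of the first crosses a segment of the second. Every out-degree is less than $3mD$. So every subgraph of the underlying undirected graph has a vertex of degree less than $6mD$. The greedy algorithm finds an independent set of at least $(t/2)/(6mD)=q$ copies. Keep only these.

Every crossing between different kept copies involves two heavy segments, and these have different colours by (F1). This gives (C).

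*Step 4.* Suppose that three kept copies contain tripods of the same colour ending in the same three hubs. By (C), these tripods meet each other only at the hubs. Turn the crossings within each tripod into vertices. We obtain a plane graph in which each tripod, with its hubs removed, is connected. Contracting these three connected parts gives a $K_{3,3}$ minor, a contradiction.

So at most $2\cdot2\binom m3\le m^3$ kept copies contain a tripod. Discarding them gives (D) and leaves at least $q-m^3=m$ copies. ∎

A *hub edge* is an edge incident to a hub.

**Lemma 4.** Let $z$ be a non-hub vertex of a selected copy with at least $4b$ hub neighbours. Then:

1. $z$ has exactly $4b$ hub neighbours;
2. exactly two hub edges at $z$ are red, exactly two are blue, and none has both colours;
3. every other edge at $z$, that is, every edge to a non-hub vertex, has a light leg at $z$.

*Proof.* By (D), at most two hub edges at $z$ are red and at most two are blue. So at most four have a colour. If four do, statement 2 holds.

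Let $b=1$. By (A), the only segment of a hub edge at $z$ that can be heavy is its leg at $z$. Hence every such edge has a colour, which gives statements 1 and 2. None of the four has both colours, so each has a heavy leg at $z$.

Let $b=2$. If a hub edge has a light leg at $z$, then by (A) only its middle segment can be heavy, so it has a colour. Hence at most four hub edges have a light leg at $z$. By (B), at most four have a heavy leg at $z$. There are at least eight hub edges, so both bounds are attained. This gives statements 1 and 2.

In both cases the hub edges account for four heavy legs at $z$. Statement 3 follows from (B). ∎

For such a vertex $z$ and a colour $\chi$, let $\chi(z)$ be the pair of hubs joined to $z$ by edges of colour $\chi$.

## 4. If $G$ is drawable, then $H$ is biplanar

Let $T$ be the template of Section 2. Take a $b$-bend RAC drawing of $G$ and select copies by Lemma 3.

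**Lemma 5.** If $z,z'$ are linked nodes in a selected copy, then $\chi(z)=\chi(z')$ for some colour $\chi$.

*Proof.* We first show that all edges of the link have a common colour.

If $b=2$, both legs of $zz'$ are light by Lemma 4. So this edge has a colour.

If $b=1$, let the link be $zwz'$ and let $h$ be the extra hub of $w$. By Lemma 4 and (A), the only segment of $wz$, $wz'$ or $wh$ that can be heavy is its leg at $w$. So each of these edges has a colour. Let $\psi$ be a colour of $wh$. If $wz$ also had colour $\psi$, there would be a tripod ending in $\psi(z)\cup\{h\}$, contrary to (D). The same holds for $wz'$. So $wz$ and $wz'$ both have the other colour.

Let $\chi$ be the common colour. By (D), $\chi(z)\cup\chi(z')$ contains at most two hubs. Hence the two pairs are equal. ∎

**Lemma 6.** In every selected copy, the gadget of $uv$ contains a monochromatic path from $u$ to $v$.

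*Proof.* For $j=1,\dots,5$, choose a colour $\chi_j$ with $\chi_j(z_j)=\chi_j(z_{j+1})$. For odd $j$, the only common hub neighbours of $z_j$ and $z_{j+1}$ are the two hubs of $P_j$. Therefore
$$\chi_j(z_j)=\chi_j(z_{j+1})=P_j\qquad (j=1,3,5).$$

Let $j\in\{2,4\}$. If $\chi_j=\chi_{j-1}$, then $\chi_j(z_{j+1})=\chi_j(z_j)=P_{j-1}$. This is impossible, because $z_{j+1}$ is adjacent to only one hub of $P_{j-1}$. Likewise, $\chi_j=\chi_{j+1}$ would give $\chi_j(z_j)=P_{j+1}$, but $z_j$ is adjacent to only one hub of $P_{j+1}$.

So the colours alternate, and $\chi_1=\chi_3=\chi_5$. All edges of the path $u\,z_1\,c\,z_3\,d\,z_5\,v$ have this colour. ∎

*Proof of Theorem 1, part 1.* Since $|E(H)|\le m$, we can assign a different selected copy to each edge of $H$. For each edge, take the path from Lemma 6 in its own copy, and give the edge the colour of that path. The drawing of the path contains an arc between the ends of the edge, and this arc avoids all other vertices of $H$.

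Different gadgets share only vertices of $H$. So by (C), two arcs of the same colour meet only in a common endpoint. Both colour classes of $H$ are therefore planar. ∎

## 5. If $H$ is biplanar, then $G$ is drawable

The *skeleton* $\Sigma$ is the graph whose edges are the wires of all gadgets. It consists of $H$ with every edge subdivided twice, together with four isolated edges per gadget. The wires are our thick edges.

A *layout* is a drawing of $\Sigma$ with the following properties.

- **(L1)** Each wire consists of a horizontal or vertical segment, its *trunk*, and two end segments. The wire is strictly monotone in the direction of its trunk. End segments may be collinear with the trunk.
- **(L2)** Two wires share at most one point, which is a common endpoint or a crossing of their trunks.
- **(L3)** In each gadget, $P_{j-1}$ crosses $P_j$ for $j=1,\dots,6$.

Below, a *square of radius $r$* is a closed axis-parallel square of side $2r$.

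### 5.1 Drawing the skeleton

We use the following theorem [8] (see also [7]). Every planar graph has a plane drawing with its vertices on a vertical line, the *spine*, in which each edge has one of two forms. It is either a single semicircle, or it runs upwards along a left semicircle and then further upwards along a right semicircle.

As in [12], we may assume that every edge has the second form. Indeed, each right semicircle going upwards from a vertex $v$ is a whole edge. Move the lower ends of these semicircles to distinct spine points just above $v$, preserving their nesting, and join these points to $v$ by tiny left semicircles. Treat the left semicircles going downwards from $v$ symmetrically.

**Lemma 7.** If $H$ is biplanar, then $\Sigma$ has a layout.

*Proof.* Partition the edges of $H$ into planar spanning subgraphs $H_1,H_2$, and let $N=|V(H)|+|E(H)|$. Draw $H_1$ as above, with its vertices and spine crossings at distinct integer heights in $[1,N]$. Let $y(v)$ be the height of $v$. Define $x(v)$ in the same way from $H_2$. Place $v$ at $(x(v),y(v))$, and let $Q_v$ be the square of radius $1/4$ around it.

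In the spine drawing of $H_1$, move the ends of the semicircles at each vertex $v$ to distinct heights within $1/8$ of $y(v)$. Do this so that semicircles on the same side become disjoint. The height intervals of the left semicircles are then pairwise nested or disjoint, and the same holds on the right.

Consider an edge $e=uv$ of $H_1$. The gadget is symmetric, so we may assume that the left semicircle of $e$ is at $u$. Let $\alpha_e$, $\mu_e$ and $\beta_e$ be the heights of the end at $u$, the spine crossing, and the end at $v$.

Choose distinct integers $\ell_e\le0$ such that $\ell_e<\ell_f$ whenever the left interval of $e$ contains that of another edge $f$. Likewise choose distinct integers $r_e>N$ such that $r_e>r_f$ whenever the right interval of $e$ contains that of $f$. Represent $e$ by the five-segment path through
$$(x(u)-\tfrac14,\alpha_e),\ (\ell_e,\alpha_e),\ (\ell_e,\mu_e),\ (r_e,\mu_e),\ (r_e,\beta_e),\ (x(v)+\tfrac14,\beta_e).$$
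These paths are pairwise disjoint: their horizontal segments have distinct heights, and a path with a nested interval turns before reaching the vertical segment of the enclosing one. Represent the edges of $H_2$ in the same way with the coordinates exchanged.

The paths of $H_1$ lie in the strip $\frac12<y<N+\frac12$, and those of $H_2$ lie in the strip $\frac12<x<N+\frac12$. In the intersection of the strips, the former are horizontal and the latter are vertical. All paths meet the squares $Q_v$ only in their own endpoints, which are distinct. So all intersections between paths are crossings.

We now turn the path of $e\in E(H_1)$ into wires, using a sufficiently small $\varepsilon>0$.

- Extend its five segments by $\varepsilon$ beyond each corner. These are the trunks of $P_1,\dots,P_5$, and consecutive ones cross.
- Join the two ends of the path straight to $u$ and $v$.
- Put $c$ at $(\ell_e-2\varepsilon,(\alpha_e+\mu_e)/2)$ and join it to the left ends of the trunks of $P_1$ and $P_3$.
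- Put $d$ at $(r_e+2\varepsilon,(\mu_e+\beta_e)/2)$ and join it to the right ends of the trunks of $P_3$ and $P_5$.
- Complete $P_2$ and $P_4$ by collinear end segments of length $\varepsilon$.
- Draw $P_0$ and $P_6$ as tiny vertical wires crossing the trunks of $P_1$ and $P_5$, respectively, at otherwise uncrossed points.

Treat $H_2$ symmetrically. Properties (L1) and (L3) hold by construction.

For (L2), it remains to check that two wires ending at the same vertex $v$ of $H$ do not cross. A horizontal trunk at $v$ lies in $|y-y(v)|\le1/8$, whereas a vertical trunk at $v$ lies in $|y-y(v)|\ge1/4$. So they are disjoint. ∎

### 5.2 Expanding the thick edges

**Lemma 8.** If $\Sigma$ has a layout, then $T[t]$ has a simple axis-parallel $b$-bend RAC drawing for every $t$.

*Proof.* Put $W=8t+5$. We describe the construction for horizontal wires. For vertical wires, exchange the coordinates.

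**Bands and boxes.** Consider a wire with trunk $[x_1,x_2]\times\{y_0\}$. Its *band* consists of the rectangle $[x_1,x_2]\times[y_0-W,y_0+W]$ and the two triangles spanned by a vertical side of this rectangle and the corresponding hub. By (L1), the triangles meet the rectangle only along these sides. *Lane $k$* is the part of the line $y=y_0+k$ in the rectangle.

The *site* of $z_j$ is the crossing of $P_{j-1}$ and $P_j$. For $b=1$, the site of $w_j$ is an uncrossed point of the trunk of $P_j$ between the sites of $z_j$ and $z_{j+1}$. The *box* of a site is the square of radius $8W$ around it.

Scale the layout up while keeping $W$ fixed. Relative to the layout, bands shrink to their wires and boxes shrink to their sites. End segments at a common hub have distinct directions. So for a large enough scale, (L2) gives the following.

- Two bands are disjoint, or share only a hub, or share only the square in which their rectangles cross.
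- The boxes are pairwise disjoint and avoid all triangles. Each box meets only the bands of the wires through its site.

**Vertices.** The hubs of $\Sigma$ keep their positions. The *sign* of $z_j$ is $s=(-1)^j$. Thus two nodes on the same wire have opposite signs.

Let $z$ be a node of sign $s$. In coordinates centred at its site, put its $i$-th copy $z^i$, for $1\le i\le t$, at
$$(p,p),\qquad p=8i+2s.$$
The *cell* of $z^i$ is the square of radius $5/2$ around this point. Cells are pairwise disjoint, and each lies in the rectangles of both wires of its node. For $b=1$, put $w_j^i$ at $(8i,8i)$ relative to the site of $w_j$. The extra hubs are placed below.

**Edges.** There are four types.

(a) *From $z^i$ to a hub $h$ of one of its wires.* Use lane $8i+2s$ if $b=1$, and lane $8i+s$ if $b=2$. Go straight from $z^i$ to the point where this lane leaves the cell towards $h$. Follow the lane to the end of the rectangle, and then go straight to $h$. For $b=1$ the first two pieces are collinear. So the edge has at most $b$ bends.

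(b) *The link from $z_j^i$ to $z_{j+1}^i$.* Take the part of lane $8i$ of $P_j$ between the two cells, and join its ends straight to their centres. For $b=2$ this is one edge with two bends. For $b=1$, the vertex $w_j^i$ divides it into two edges with one bend each.

(c) *For $b=1$, from $w_j^i$ to $h_j$.* Relative to the site of $w_j$, use
$$(8i,8i)\to(8i,-2W)\to(0,-3W).$$

(d) *For $b=2$, from $z^i$ to its four extra hubs.* Relative to the site of $z$, use for $\kappa=\pm1$ the two paths
$$(p,p)\to(\kappa(6W-sp),\,p)\to(\kappa(6W-sp),\,2sW)\to(6\kappa W,\,3sW),$$
together with their two mirror images in the line $x=y$.

Edges of types (c) and (d) stay in their box. Their last points do not depend on $i$, and these points are the positions of the extra hubs.

**Cells contain no crossings.** In each of its two wires, the cell of $z^i$ meets only the integer lanes $8i,8i+s,\dots,8i+4s$. The last two are unused. The first three carry, within this cell, only edges incident to $z^i$. Inside the cell, these edges are segments from the centre to distinct boundary points.

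**Legs of hubs are uncrossed.** For type (a), these legs lie in a triangle of a band, which no other edge enters except at the hub. For type (c), they lie in the part $y\le-2W$ of the box. For type (d), they lie in the region
$$5W<\kappa x<7W,\qquad 2W\le sy\le3W,$$
or in its mirror image. The regions for types (c) and (d) avoid all bands and all edges to other hubs. In every case, the legs in one region start at distinct points of a line that does not contain the hub. So they meet only at the hub.

**All other intersections are right-angle crossings.** Remove from each edge its parts in cells and its leg at a hub. Call the rest its *body*. A body of type (a), (b) or (c) is one axis-parallel segment. A body of type (d) consists of two perpendicular axis-parallel segments.

Each lane carries either one link or at most two edges that leave one node copy in opposite directions. Here we use that the first segments of type (d) lie in lanes $8i+2s$, which types (a) and (b) do not use when $b=2$.

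The remaining body segments are those of type (c) and the second segments of type (d). Each of them lies on a line that no other body segment uses within its box. Hence no two bodies overlap. Moreover, no corner of a body and no vertex $w_j^i$ lies on a non-incident edge. The other ends of bodies were covered by the previous two paragraphs. So the drawing is an axis-parallel $b$-bend RAC drawing.

**The drawing is simple.** First we show that the second segment of a type (d) edge meets no other type (d) edge. Such edges to different hubs use different arms of the box, or different boxes. For the same hub, consider the unreflected paths. The second segment with parameter $p$ lies at $|x|=6W-sp$ and covers only heights $y$ with $sy\ge sp$. Another first segment at such a height $p'$ has $sp'>sp$. It therefore ends earlier, at $|x|=6W-sp'$. The mirror images are symmetric.

So two type (d) edges cross at most once. Every other body is a single segment, and it is perpendicular to at most one segment of any body. Hence any two edges cross at most once.

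Finally, adjacent edges do not cross:

- Edges at a hub of $\Sigma$ use parallel lanes of one band, or lie in bands that share only that hub.
- Edges at an extra hub have parallel bodies in type (c). In type (d) their first segments are parallel, and their second segments were just treated.
- The three bodies at $w_j^i$ are segments leaving that vertex in different directions.
- At $z^i$, the lane segments run outwards from the four sides of the cell, so they do not cross each other. A second segment of type (d) leaves lane $8i+2s$ in direction $s$, away from the lanes $8i+s$ and $8i$ used by the other edges at $z^i$. ∎

Lemmas 7 and 8 prove part 2 of Theorem 1. Together with Section 4 and Mansfield's theorem, this completes the proof of Theorem 1. ∎

## 6. Complete bipartite graphs

*Proof of Theorem 2.* Apply the construction of Lemma 8 to two crossing wires that carry a single node and no link. This gives a $b$-bend RAC drawing of $K_{4b,n}$ for every $n$. Deleting hubs covers all $k\le 4b$.

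For $k>4b$, let $T$ be the star with $k$ leaves, all of them hubs. Then $T[t(T)]=K_{k,t(T)}$. In a $b$-bend RAC drawing of this graph, the centre of any copy selected by Lemma 3 would contradict Lemma 4. ∎

**What remains open.** Recognition of $b$-bend RAC graphs is now known to be NP-hard for $b\le2$, and it is trivial for $b\ge3$. We do not determine whether the cases $b=1,2$ belong to NP or, like $b=0$, are $\exists\mathbb R$-complete.
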